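# The Height of Dynamically Selected Vacua on Axionic Landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the height at which $D$ axions come to rest under Hubble friction on a random potential with $n\gg D\gg1$ cosine terms. If the amplitudes $w_i$ sum to one, this height is $V_*=1-(2D\sum_i w_i^2)^{1/2}$, to leading order in $1-V_*$. It does not depend on the distribution of the charges or on bounded kinetic mixing. The formula has no free parameter and replaces the empirical law of Wang and Battefeld, whose logarithmic dependence on $D$ we disprove.

We prove the formula, with a rate of approach, when the many-field limit precedes the late-time limit. In the opposite order, we prove that the final vacuum is at least this deep and, for integer charges, at most a factor $O(\sqrt{\ln D})$ deeper. The proof rests on a sum rule that equates the depth to an integrated response, and on the positivity of that response. No Gaussian approximation or late-time ansatz is used.

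## 1 Introduction

Theories with many axions are a natural setting for inflation, since shift symmetries protect their potentials and collective effects can extend their field ranges [1–3]. Once the non-perturbative terms outnumber the fields, these potentials have many vacua at different heights [4,5]. A cosmological history ends in only one of them, and a census of the vacua need not tell us which [6].

Wang and Battefeld [7] posed this selection problem for $D$ axions and $n\gg D$ sources, with the mean of the potential normalized to one. Their random matrix estimate did not reproduce their simulations. They proposed instead the fit

$$V_{\min}\propto 1-\text{const.}\,\frac{\ln(15+D)}{\sqrt n},\tag{1.1}$$

and left its derivation open.

Later analytic work on these potentials has mostly been static. For $n\gg D$ the potential resembles a Gaussian random field [8], whose critical points are well understood [9–11]. The number of minima and the ground state of confined sums of plane waves were computed in [12].

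Dynamics has been studied in the theory of glasses. There, mean-field equations supplemented by a late-time ansatz or by numerics predict relaxation to a threshold at which the Hessian is marginally stable [13–15]. The resulting energy can depend on the ansatz, see [16]. The equations themselves have been proved in several models [17,18], but their late-time behaviour is much harder to control. The closest theorem that we know is due to Sellke [19]: low-temperature Langevin dynamics reaches the threshold of pure spherical spin glasses. His proof uses thermal noise to escape from saddles, and he explicitly leaves noiseless descent open, see also [20]. The classical axion problem is noiseless, and its potential is not Gaussian.

In this article we show that the axions come to rest at

$$V_*=1-\sqrt{2D\sum_{i=1}^n w_i^2},\tag{1.2}$$

where $w_i$ are the normalized amplitudes. For equal amplitudes, $V_*=1-\sqrt{2D/n}$. This is the threshold that the Gaussian analogy suggests. Our contribution is to prove that the cosmological equations on the actual potential select it, however slowly $n/D$ diverges, and to bound the time they take.

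The model and the precise statements are given in Sec. 2. We collect properties of the potential in Sec. 3, deferring their proofs to the appendices. In Sec. 4 we derive two relations obeyed by the trajectory, extract (1.2) from them, and discuss the cosmological constant and inflation. Sec. 5 contains our conclusions.

## 2 The Axionic Landscape

In reduced Planck units, the potential is

$$V(\phi)=\sum_{i=1}^n w_i\big[1-\cos(k_i\cdot S\phi+\theta_i)\big],\qquad w_i\ge0,\quad \sum_i w_i=1.\tag{2.1}$$

The charge vectors $k_i\in\mathbb R^D$ are the rows of a matrix $K$. The invertible matrix $S$ contains the decay constants and the kinetic mixing. The fields start from rest at $\phi_0$ and obey

$$\ddot\phi+3H\dot\phi=-\partial_\phi V,\qquad 3H^2=V+\tfrac12|\dot\phi|^2.\tag{2.2}$$

We write $\mathcal N$ for the number of e-folds.

### 2.1 Parameters and Assumptions

We let $D\to\infty$ and $n/D\to\infty$ at arbitrary rates. "W.h.p." means with probability tending to one in this limit. For a fixed $b\ge1$, we assume the following.

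1. The weights are given and satisfy $w_i\le b/n$.
2. The entries of $K$ are independent, with a fixed symmetric distribution of unit variance supported in $[-b,b]$.
3. The eigenvalues $\lambda_j$ of $\Sigma\equiv SS^T$ are at most $b$, and all but $o(D)$ of them are at least $1/b$.
4. The phases are independent, uniform on the circle, and independent of $K$, $S$ and $\phi_0$.

After conditioning on the weights, this covers the truncated normal charges and random amplitudes of [7], with $S$ a multiple of the identity. It also covers bounded integer charges as in [4,5], for which the $k_{ij}$ are multiples of a fixed unit. A light direction of the Kim–Nilles–Peloso type [3] is included by giving $S$ a small singular value.

Define

$$\varepsilon\equiv\Big(\frac D2\sum_i w_i^2\Big)^{1/2},\qquad F\equiv\frac{1-V}{\varepsilon}.\tag{2.3}$$

We call $F$ the depth, so that (1.2) corresponds to $F=2$. Note that $D/2n\le\varepsilon^2\le bD/2n$, and hence $\varepsilon\to0$. Constants $C$ may change from line to line, but never depend on $D$ or $n$.

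### 2.2 Results: the Depth Reached by the Fields

Let $F_{\mathcal N}$ be the depth after $\mathcal N$ e-folds, and fix $\gamma>0$. In the following three statements, $C$ depends only on $b$ and on the charge distribution.

**Result I (relaxation).** For each fixed $T\ge2$, w.h.p.

$$2-C\Big(\frac{\ln t}{t}\Big)^{2/3}-\gamma\;\le\;F_{t/\varepsilon}\;\le\;2+\gamma\qquad\text{for all }t\in[2,T].\tag{2.4}$$

In [7], a minimum is registered once slopes and velocities fall below fixed tolerances. Since the initial slope is of order $\varepsilon$, we measure the tolerance in that unit.

**Result II (resting place).** Let $\mathcal N_\eta$ be the first time at which $|\partial_\phi V|\le\eta\varepsilon$. There is an $\eta_0(\gamma)>0$ such that, for each fixed $0<\eta<\eta_0$, w.h.p.

$$|F_{\mathcal N_\eta}-2|\le\gamma.\tag{2.5}$$

**Result III (unrestricted times).** The limit $F_\infty$ exists, and w.h.p.

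$$F_\infty\ge2-\gamma,\qquad F_{\mathcal N}\le C\sqrt{\ln(2+\mathcal N)}\quad\text{for all }\mathcal N.\tag{2.6}$$

For integer charges, also $F_\infty\le C\sqrt{\ln D}$ w.h.p.

## 3 Statistical Properties of the Potential

Set $x=S(\phi-\phi_0)$ and absorb $k_i\cdot S\phi_0$ into $\theta_i$, which preserves the distribution of the phases. Then

$$F(x)=\frac1{\sqrt D}\sum_i a_i\cos y_i(x),\qquad y_i(x)\equiv\theta_i+k_i\cdot x,\tag{3.1}$$

where $a_i\equiv w_i\sqrt D/\varepsilon$. These coefficients satisfy $\sum_i a_i^2=2$ and $a_i\le C/\sqrt n$. The Hessian splits as

$$-\nabla^2F=F\,\mathbb 1+W,\qquad W(x)\equiv\frac1{\sqrt D}\sum_i a_i\cos y_i(x)\,Q_i,\qquad Q_i\equiv k_ik_i^T-\mathbb 1.\tag{3.2}$$

We write $\tau=D^{-1}\mathrm{tr}$ for the normalized trace, $\|\cdot\|$ for the operator norm, and $B_R$ for the ball $|x|\le R$. We also set $\kappa(x)\equiv\mathbb E\cos(k_1\cdot x)$.

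A trajectory visits atypical points of the landscape. We therefore need properties that hold at every point of a ball simultaneously.

### 3.1 Uniform Estimates

Appendix A shows that the following hold w.h.p. First, for some sequence $\zeta\to0$,

$$\|K\|\le C\sqrt n,\qquad \sum_i a_i^2\,\tau(Q_iA)^2\le\zeta\|A\|^2\quad\text{for every matrix }A.\tag{3.3}$$

Since $\tau(Q_iA)=k_i^TAk_i/D-\tau(A)$, we may replace $k_i^TAk_i/D$ by $\tau(A)$ in averages over sources, even if $A$ depends on the charges. Second,

$$\sup_{B_R}|F|\le C\sqrt{\ln(2+R)}\quad\text{for all }R\text{ at once}.\tag{3.4}$$

Third, for fixed $R\ge1$ and $\gamma>0$, and for $x,x'\in B_R$,

$$\mu(\theta)\equiv\sup_{B_R}\big(|F|+\|W\|\big)\le L_R\equiv C\ln(2+R),\qquad \sup_{|x-x'|\le\gamma}\|W(x)-W(x')\|\le C_R\sqrt\gamma.\tag{3.5}$$

Fourth, uniformly in $x,x'\in B_R$,

$$\sum_i a_i^2\cos y_i(x)\cos y_i(x')=\kappa(x-x')+o(1),\tag{3.6}$$

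and the same holds with two sines.

By Fubini's theorem and a diagonal argument, there are sets of matrices $K$, of probability tending to one, on which (3.3) holds and (3.4)–(3.6) hold w.h.p. over the phases alone. We fix any sequence of matrices from these sets. *From now on, only the phases are random.*

We shall use concentration on the torus of phases [21]. If $f$ has Lipschitz constant $l$, then

$$\mathbb P(|f-\mathbb Ef|>s)\le2e^{-s^2/Cl^2}.\tag{3.7}$$

A bounded Lipschitz function on a subset extends to the torus with the same bound and Lipschitz constant. The subset we need, and a matching cutoff, are

$$\Omega\equiv\{\mu\le L_R+1\},\qquad \chi\equiv\min\{1,(L_R+1-\mu)_+\}.\tag{3.8}$$

Thus $\chi=1$ w.h.p. and $\chi=0$ outside $\Omega$. For a unit vector $v$, (3.3) gives

$$|\partial_\theta(v^TWv)|^2\le\frac C{nD}\sum_i\big[(k_i\cdot v)^4+1\big]\le\frac{C}{nD}\big(b^2D\|K\|^2+n\big)\le C.$$

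Also $|\partial_\theta F|^2\le2/D$. Hence $\chi$ is $C$-Lipschitz. Finally, on $\Omega$ the bounds on $F$ and $\nabla^2F$ imply, by Taylor's formula, that $|\nabla F|\le C_R$ in $B_R$.

### 3.2 The Hessian at Several Points

Fix an eigenbasis of $\Sigma$. "Diagonal" always refers to this basis. Fix $m$ and $R$, and write $W_l=W(x_l)$. Appendix B proves that, w.h.p.,

$$\tau(W_1A_1\cdots W_mA_m)=\sum_{l=2}^m\kappa(x_1-x_l)\,\tau(A_1W_2\cdots A_{l-1})\,\tau(A_lW_{l+1}\cdots A_m)+o(1).\tag{3.9}$$

The error is uniform over all $x_1,\dots,x_m\in B_R$ and all diagonal $A_l$ with norm below a fixed constant. This is the loop equation of a semicircular family [22]. A uniform statement for a single Gaussian Hessian was used in [20].

For coinciding points and $A_l=\mathbb 1$, (3.9) is the Catalan recursion. The spectrum of $-\nabla^2F(x)$ therefore approaches a semicircle on

$$[F(x)-2,\;F(x)+2]\tag{3.10}$$

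everywhere in $B_R$. The depth shifts the entire spectrum. In the approximation of [7] it shifts all matrix entries equally, which moves only one eigenvalue.

Equation (3.10) singles out the depth $2$, but it does not determine the motion. The fields could still stall near a higher saddle or fall into a deeper well. We exclude both possibilities next.

## 4 Dynamics on the Landscape

We use the rescaled time $t=\varepsilon\mathcal N$, and a prime denotes $d/dt$. In Secs. 4.1–4.3 we work on a fixed interval $[0,T]$, and constants may depend on $T$.

### 4.1 Reduction to Gradient Flow

Consider the flow

$$X'=\Sigma\nabla F(X),\qquad X(0)=0,\tag{4.1}$$

and put $g\equiv S^T\nabla F(X)$. Then $F(X)'=|g|^2$ and $|X'|^2\le b|g|^2$. By the Cauchy–Schwarz inequality,

$$|X(t)-X(s)|^2\le b\,(t-s)\big[F(X(t))-F(X(s))\big].\tag{4.2}$$

Since $L_R$ grows logarithmically, we can choose $R$ with $2bT(L_R+1)<(R-1)^2$. On $\Omega$, the flow then stays in $B_{R-1}$ up to time $T$.

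In terms of $p\equiv\sqrt3\,\dot\phi/\varepsilon$ and $h\equiv\sqrt3H$, the exact equations (2.2) read

$$x'=\frac{Sp}h,\qquad \frac\varepsilon3p'=-p+\frac{S^T\nabla F(x)}h,\qquad h^2=1-\varepsilon F+\frac{\varepsilon^2|p|^2}6.\tag{4.3}$$

On $\Omega$, and as long as $x\in B_R$, we have $h\ge1/2$. The second equation then gives $|p|\le C$, so that $h=1+O(\varepsilon)$. Hence $\tilde x\equiv x+\varepsilon Sp/3$ obeys $\tilde x'=\Sigma\nabla F(\tilde x)+O(\varepsilon)$. Gronwall's inequality shows that $x$ cannot reach the boundary of $B_R$, and that

$$\sup_{t\le T}|x(t)-X(t)|\le C\varepsilon.\tag{4.4}$$

It therefore suffices to study $X$.

### 4.2 Self-averaging

By (3.3), changing the phases from $\theta$ to $\tilde\theta$ changes $F$ and $\nabla F$, at any point, by at most $C|\theta-\tilde\theta|/\sqrt D$. By Gronwall's inequality, $X(t)$ and $F(X(t))$ are then $C/\sqrt D$-Lipschitz functions on $\Omega$.

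It follows from (3.7) that $F(X(t))$ and $|X(t)-X(s)|^2$ concentrate around deterministic values. They are also uniformly Lipschitz in time. By the Arzelà–Ascoli theorem and a diagonal argument in $T$, every subsequence has a further subsequence along which

$$F(X(t))\to u(t),\qquad |X(t)-X(s)|^2\to\Delta(t,s)$$

in probability and locally uniformly. The limits are deterministic and continuous, $u(0)=0$, and $u$ is non-decreasing. We may also assume that the eigenvalue distribution of $\Sigma$ converges to a probability measure $\nu$, which is supported in $[1/b,b]$. Our final bounds will not depend on the subsequence.

The map $\theta\mapsto-\theta$ preserves $\Omega$ and sends $X$ to $-X$. Each component $X_j(t)$ thus has an odd Lipschitz extension, whose mean is zero. Equation (3.7) and a union bound give $\max_j|X_j(t)|\to0$. For vectors with small components,

$$\kappa(x)=\prod_j\mathbb E\cos(k_{1j}x_j)=\exp\Big[-\tfrac12|x|^2+O\big(|x|^2\max_jx_j^2\big)\Big].$$

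Therefore $\kappa(X(t)-X(s))\to c(t,s)\equiv e^{-\Delta(t,s)/2}$, whatever the distribution of the charges. By (4.2),

$$\exp\Big[-\frac b2(t-s)\big(u(t)-u(s)\big)\Big]\le c(t,s)\le1.\tag{4.5}$$

### 4.3 The Response Function and a Sum Rule

We now derive the counterparts of the response and energy equations of mean-field glasses [13–17]. We shall not need an equation for $\Delta$.

#### 4.3.1 The Response Function

The response of $X(t)$ to a force applied at time $s\le t$ is the matrix $G(t,s)$ defined by

$$\partial_tG=-\Sigma\,[F(X(t))+W_t]\,G,\qquad G(s,s)=\Sigma,\qquad W_t\equiv W(X(t)).\tag{4.6}$$

With the diagonal matrices $G_0(t,s)\equiv\Sigma\exp[-\Sigma\int_s^tF(X)]$, its Dyson series is

$$G(t,s)=\sum_{m\ge0}(-1)^m\int_{s<t_m<\dots<t_1<t}G_0(t,t_1)W_{t_1}G_0(t_1,t_2)\cdots W_{t_m}G_0(t_m,s).$$

On $\Omega$ the $m$-th term has norm at most $C^{m+1}/m!$. Since (3.9) is uniform in its arguments, it applies term by term along the trajectory. Uniformly over bounded diagonal $A$, we obtain

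$$\tau\big(W_tG(t,s)A\big)=-\int_s^tc(t,s')\,\tau\big(G(t,s')\big)\,\tau\big(G(s',s)A\big)\,ds'+o(1).$$

Insert this into (4.6), taking for $A$ the product of $\Sigma$ with an arbitrary diagonal matrix of signs. This yields

$$\partial_tG_{jj}=\lambda_j\Big[-u(t)G_{jj}+\int_s^tc(t,s')\,\tau\big(G(t,s')\big)\,G_{jj}(s',s)\,ds'\Big]+e_j,\tag{4.7}$$

where $\sup_{t,s}D^{-1}\sum_j|e_j|\to0$ in probability.

The limiting equation, in integral form and for $\lambda\in[0,b]$, is

$$r_\lambda(t,s)=\lambda e^{-\lambda\int_s^tu}+\int_s^tdt'\,\lambda e^{-\lambda\int_{t'}^tu}\int_s^{t'}ds'\,c(t',s')\,r(t',s')\,r_\lambda(s',s),\tag{4.8}$$

with $r\equiv\int r_\lambda\,\nu(d\lambda)$. Equations of this type are studied in [23].

Iterating (4.8) from zero gives an increasing sequence. It is dominated by the solution for $u=0$, $c=1$ and all $\lambda=b$, which is

$$b\sum_{m\ge0}\mathrm{Cat}_m\frac{[b(t-s)]^{2m}}{(2m)!}\le be^{2b(t-s)}.$$

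Here $\mathrm{Cat}_m$ are the Catalan numbers. The usual Picard estimates then give a unique continuous solution. The iteration also shows that *$r_\lambda$ is non-negative, increases with $c$, and decreases with $u$.*

Let $E(\sigma)$ be the supremum of $D^{-1}\sum_j|G_{jj}-r_{\lambda_j}|$ over $t-s\le\sigma$. Equations (4.7) and (4.8) give $E(\sigma)\le o(1)+C\int_0^\sigma E$. Hence $\tau(G)\to r$ uniformly, in probability.

#### 4.3.2 The Sum Rule

Write $\partial_i=\partial/\partial\theta_i$. Differentiating (4.1) gives

$$\partial_iX(t)=-\frac{a_i}{\sqrt D}\int_0^t\cos y_i(X(s))\,G(t,s)k_i\,ds.\tag{4.9}$$

The total $\theta_i$-derivative of $\chi\sin y_i(X(t))$ averages to zero, so that

$$\mathbb E\big[\chi\cos y_i(X(t))\,\big(1+k_i\cdot\partial_iX(t)\big)\big]=-\mathbb E\big[\sin y_i(X(t))\,\partial_i\chi\big].$$

Multiply by $a_i/\sqrt D$ and sum over $i$. The right side becomes $O(D^{-1/2})$, because $\chi$ is $C$-Lipschitz. With (4.9) we find

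$$\mathbb E[\chi F(X(t))]=\mathbb E\Big[\chi\int_0^t\sum_ia_i^2\cos y_i(X(t))\cos y_i(X(s))\,\frac{k_i^TG(t,s)k_i}D\,ds\Big]+o(1).$$

By (3.3) and Cauchy–Schwarz, the last factor may be replaced by $\tau(G)$. Equation (3.6) then evaluates the sum. All quantities are bounded on $\Omega$, so we can pass to the limit:

$$u(t)=\int_0^tc(t,s)\,r(t,s)\,ds.\tag{4.10}$$

### 4.4 The Limiting Depth

We show that (4.5), (4.8) and (4.10), together with the monotonicity of $u$, force

$$0<2-u(t)\le C\Big(\frac{\ln t}t\Big)^{2/3}\qquad(t\ge2).\tag{4.11}$$

In this subsection constants depend only on $b$. The idea is that beyond depth $2$ the response is too small to satisfy the sum rule, whereas slow motion at a smaller depth makes it too large.

#### 4.4.1 The Fields Do Not Overshoot

Let $\bar r_\lambda(t-s)$ solve (4.8) with $u\equiv2$ and $c\equiv1$. Under the iteration, the integrals $I_\lambda=\int_0^\infty\bar r_\lambda$ transform as

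$$I_\lambda\mapsto\tfrac12\Big(1+I_\lambda\int I_{\lambda'}\,\nu(d\lambda')\Big).$$

This preserves $0\le I_\lambda\le1$. By monotone convergence, $\int_0^\infty\bar r\le1$.

The weight $\omega(t,s)\equiv\exp[b\int_s^t(2-u)_+]$ is multiplicative over adjacent intervals. It also satisfies $e^{-\lambda\int_s^tu}\le\omega(t,s)\,e^{-2\lambda(t-s)}$. Induction on the iteration therefore gives $r(t,s)\le\omega(t,s)\,\bar r(t-s)$.

Suppose that $u(t_0)\ge2$. Then $\omega(t,s)=1$ for $s\ge t_0$, and $\omega\le e^{2bt_0}$ always. For $t>t_0$, the sum rule yields

$$2\le u(t)\le1+e^{2bt_0}\int_{t-t_0}^\infty\bar r.$$

The right side tends to $1$ as $t\to\infty$, a contradiction. Thus $u(t)<2$ for all $t$.

#### 4.4.2 A Bound on the Response

Fix $s$ and $\lambda$. Let $r_{\max}$ be the maximum of $r_\lambda(\cdot,s)$ on an interval $[s,T]$, attained at $t$. By positivity and (4.10), the inner integral in (4.8) is at most $u(t')\,r_{\max}$. Hence

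$$r_{\max}\le\lambda e^{-\lambda\int_s^tu}+r_{\max}\Big(1-e^{-\lambda\int_s^tu}\Big),$$

which implies

$$0\le r_\lambda(t,s)\le\lambda\le b\qquad\text{for all }t\ge s.\tag{4.12}$$

#### 4.4.3 The Fields Do Not Stall

For $0<\delta\le1$, set $\ell=C_0\delta^{-1}\ln(2/\delta)$. We choose $C_0$ so large that, for all such $\delta$,

$$(1+b^2\ell^2)\,e^{-\delta\ell/4b}\le\delta/8.\tag{4.13}$$

Suppose that $u\le2-\delta$ on a window $[t_0,t_0+\ell]$. We claim that

$$\beta\equiv\frac b2\big[u(t_0+\ell)-u(t_0)\big]\ge\frac{\delta^{3/2}}C.\tag{4.14}$$

We may assume $\beta\le\delta/4b$, since otherwise the claim holds already.

Within the window, (4.5) gives $c(t,s)\ge e^{-\beta(t-s)}$. Let $\tilde r_\lambda(\sigma)$, with $\sigma=t-s$, solve (4.8) for $u\equiv2-\delta$ and $c=e^{-\beta\sigma}$. Thus $\tilde r_\lambda(0)=\lambda$ and

$$\frac1\lambda\tilde r_\lambda'(\sigma)=-(2-\delta)\,\tilde r_\lambda(\sigma)+\int_0^\sigma e^{-\beta\sigma_1}\,\tilde r(\sigma_1)\,\tilde r_\lambda(\sigma-\sigma_1)\,d\sigma_1.\tag{4.15}$$

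Monotonicity and (4.12) give $\tilde r_\lambda(t-s)\le r_\lambda(t,s)\le\lambda$ within the window. Define

$$Y_\lambda(z)\equiv\int_0^\ell e^{-z\sigma}\tilde r_\lambda(\sigma)\,d\sigma,\qquad Y\equiv\int Y_\lambda\,\nu(d\lambda).$$

For $z\ge\beta$, the sum rule at time $t_0+\ell$ shows that $0<Y(z)\le2$.

Multiply (4.15) by $e^{-z\sigma}$ and integrate over $[0,\ell]$. The boundary term at $\sigma=\ell$ is at most $e^{-z\ell}$. The convolution becomes an integral over a triangle, and completing it to the square $[0,\ell]^2$ adds at most $b^2\ell^2e^{-z\ell}$. Therefore

$$\big[2-\delta+z/\lambda-Y(z+\beta)\big]\,Y_\lambda(z)\ge1-(1+b^2\ell^2)\,e^{-z\ell}.$$

Now take $z\in[\delta/4b,\delta/2b]$, so that $z/\lambda\le\delta/2$ on the support of $\nu$. Using (4.13) and averaging over $\lambda$, we get

$$\big[2-\delta/2-Y(z+\beta)\big]\,Y(z)\ge Y_*^2,\qquad Y_*\equiv\sqrt{1-\delta/8}.$$

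Since $Y_*\ge1-\delta/8$ and $Y(z)\le2$, this implies

$$Y(z)-Y(z+\beta)\ge\frac{(Y(z)-Y_*)^2}{Y(z)}+2Y_*-2+\frac\delta2\ge\frac{(Y(z)-Y_*)^2}2+\frac\delta4.\tag{4.16}$$

In particular, $\beta>0$. The numbers $s_j\equiv Y(\delta/4b+j\beta)-Y_*$ lie in $[-1,2]$. By (4.16), they obey $s_j-s_{j+1}\ge s_j^2/2+\delta/4$ for at least $\delta/4b\beta$ consecutive indices.

We now count how many such steps are possible. At most $1+8\delta^{-1/2}$ of them start from $|s_j|\le\sqrt\delta$. For each integer $0\le m\le\log_2(2/\sqrt\delta)$, at most $2(1+2^{1-m}\delta^{-1/2})$ start from $2^m\sqrt\delta<|s_j|\le2^{m+1}\sqrt\delta$. The total is at most $C\delta^{-1/2}$. Hence $\delta/4b\beta\le C\delta^{-1/2}$, which is (4.14).

By (4.14), the time during which $2-u$ lies in $[\delta,2\delta]$ is at most

$$(1+C\delta^{-1/2})\,\ell\le C\delta^{-3/2}\ln(2/\delta).$$

Summing over dyadic values shows that $2-u(t)\ge\delta$ requires $t\le C\delta^{-3/2}\ln(2/\delta)$. Inverting this inequality completes the proof of (4.11).

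The exponent $2/3$ agrees with the one found numerically and heuristically for pure spherical spin glasses [24].

### 4.5 The Final Resting Place

**Proof of Result I.** Every subsequential limit obeys (4.11) with the same constant. Together with (4.4), this gives (2.4).

**Proof of Result II.** By (4.4), $|\partial_\phi V|/\varepsilon=|g(t)|+o(1)$ on bounded time intervals. Since $\int_0^T|g|^2\le2+o(1)$, the tolerance is met w.h.p. before $t=12/\eta^2$. The depth at that moment is at most $2+o(1)$.

It remains to show that the tolerance is not met too early. The function $|g(0)|$ is $C/\sqrt D$-Lipschitz in the phases, and (3.3) gives

$$\mathbb E|g(0)|^2=\frac1{2D}\sum_ia_i^2\,k_i^T\Sigma k_i=\tau(\Sigma)+o(1).$$

Thus $|g(0)|^2\ge1/2b$ w.h.p. Choose $t_\gamma$ such that the right side of (4.11) is below $\gamma/2$. The equation $g'=S^T\nabla^2F\,Sg$ implies $|g(t)|\ge|g(0)|e^{-C_\gamma t}$ on $[0,t_\gamma]$, where $C_\gamma$ does not depend on $\eta$. For $\eta<(2b)^{-1/2}e^{-C_\gamma t_\gamma}$, the tolerance is therefore met only after $t_\gamma$, w.h.p. By then the depth exceeds $2-\gamma$.

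**Proof of Result III.** The energy density $\rho=3H^2$ obeys $\dot\rho=-3H|\dot\phi|^2$, so it converges. If its limit is zero, then $V\to0$. Otherwise $|\dot\phi|^2$ is integrable and $\ddot\phi$ is bounded, so that $\dot\phi\to0$. In both cases $V$ converges.

At a fixed rescaled time $t$, the kinetic energy is $O(\varepsilon^2)$ by Sec. 4.1. Since $V\le\rho$ and $\rho$ decreases, $F_\infty\ge F_{t/\varepsilon}-O(\varepsilon)$. Result I with $t$ large gives the first bound in (2.6).

Next, $V\ge0$ implies $|d\phi/d\mathcal N|\le\sqrt6$, and so $|x|\le\sqrt{6b}\,\mathcal N$. The second bound now follows from (3.4). For integer charges, $F$ has a fixed period in each $x_j$. It then takes all its values in a ball of radius $C\sqrt D$, and (3.4) gives $F\le C\sqrt{\ln D}$ everywhere.

### 4.6 Discussion: the Empirical Law and the Cosmological Constant

Result III gives $1-V_\infty\ge(1-o(1))\sqrt{2D/n}$ for all admissible weights. This exceeds any fixed multiple of $\ln D/\sqrt n$. The law (1.1) therefore fails in the regime $n\gg D\gg1$ for which it was proposed.

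The fit was nevertheless hard to distinguish from a square root. The function fitted in [7] is $16.38\ln(15+D)-41.56$, and its ratio to $\sqrt D$ stays between $3.3$ and $3.9$ for $3\le D\le100$. The peak heights published in Table 1 of [7], for $n=125$, point the same way:

| $D$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $\bar V_{\min}$ from [7] | 0.7795 | 0.7247 | 0.6789 | 0.6435 | 0.6107 |
| $(1-\bar V_{\min})/\sqrt D$ | 0.127 | 0.138 | 0.144 | 0.146 | 0.147 |

For the last row, (1.2) predicts $0.146$ if the amplitudes $\Lambda_i^4$ are uniformly distributed, and $0.211$ if the $\Lambda_i$ are. Both conventions appear in [7], and $D\le7$ is far from asymptotic, so we do not regard this as a test of the coefficient.

Our results also quantify the conclusion of [7] on the cosmological constant. By (2.6), even reaching $V=1/2$ takes at least $e^{n/CD}-2$ e-folds. For integer charges with $n\gg D\ln D$, it does not happen at all. Classical rolling removes only a fraction $2\varepsilon$ of the vacuum energy on its natural time scale.

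### 4.7 Inflation during the Descent

By (4.3), $-\dot H/H^2=\varepsilon^2|p|^2/2h^2=O(D/n)$ on bounded intervals of $t$. Equations (4.10) and (4.12) give $u(t)\le bt$, so the first half of the descent already takes at least $(1-o(1))/b\varepsilon$ e-folds. A random initial condition thus yields of order $\sqrt{n/D}$ e-folds of slow roll w.h.p., without any alignment. This confirms an expectation of [7] for the unshifted potential. It provides no exit from inflation, since $V$ remains close to one.

## 5 Conclusions

On a landscape with $n\gg D\gg1$, axions released from rest settle at $V_*=1-(2D\sum_iw_i^2)^{1/2}$. Within our assumptions, the charge distribution and the decay constants do not affect this height. By (3.10), the lower edge of the mass spectrum touches zero there, so the selected configurations are marginally stable. After $\mathcal N=t/\varepsilon$ e-folds, the remaining fraction of the descent is at most $C(\ln t/t)^{2/3}$.

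We have not proved that $F_\infty\le2+o(1)$ when time is sent to infinity first. We expect this to hold, but our bounds allow a further descent at times $\varepsilon\mathcal N$ that diverge with $D$, within the limits set by Result III. Fixed $n/D$, strongly hierarchical amplitudes, underdamped motion and quantum effects are also outside our analysis.

## Appendix A: Proof of the Uniform Estimates

In this appendix both $K$ and the phases are random. Besides Hoeffding's inequality, we use the following standard facts [21,25].

- An $m\times D$ block of $K$ has norm above $C(\sqrt m+\sqrt D+s)$ with probability at most $2e^{-s^2}$.
- For fixed $v$ and $A$, and $m\ge2$, we have $\mathbb E|k_i\cdot v|^m\le(Cm)^{m/2}|v|^m$ and $\mathbb E(\mathrm{tr}\,Q_iA)^4\le C(\mathrm{tr}\,A^TA)^2$. The latter follows from the Hanson–Wright inequality.
- (Bernstein.) Let $\xi_i$ be independent and centred, with $\sum_i\mathbb E|\xi_i|^m\le\frac12m!\,v_0c_0^{m-2}$ for all $m\ge2$. Then $|\sum_i\xi_i|$ exceeds $\sqrt{2v_0s}+c_0s$ with probability at most $2e^{-s}$.

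### A.1 The Charges

The first fact gives $\|K\|\le C\sqrt n$ w.h.p. Let $\Gamma_{ij}\equiv\mathrm{tr}\,Q_iQ_j$ be the Gram matrix of the $Q_i$. Then

$$\sum_i(\mathrm{tr}\,Q_iA)^2\le\|\Gamma\|\,\mathrm{tr}\,A^TA\le D\|\Gamma\|\|A\|^2.$$

Thus (3.3) follows if $\|\Gamma\|=o(nD)$ w.h.p.

The diagonal part of $\Gamma$ has norm $O(D^2)=o(nD)$. For the off-diagonal part $\Gamma_o$, expand $\mathbb E\,\mathrm{tr}\,\Gamma_o^4$. A term with four distinct indices equals the trace of $\mathcal C^4$, where $\mathcal C$ is the covariance operator of $Q_1$ on $\mathbb R^{D^2}$. By the second fact $\|\mathcal C\|\le C$, so this trace is at most $CD^2$.

There are at most $2n^3$ other terms. By Hölder's inequality and the second fact, each is at most $\mathbb E\,\Gamma_{12}^4\le CD^4$. Hence

$$\mathbb E\|\Gamma_o\|^4\le C(n^4D^2+n^3D^4)=o(n^4D^4),$$

and Markov's inequality proves (3.3).

### A.2 The Depth and the Covariance

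Given $\|K\|\le C\sqrt n$, Hoeffding's inequality in the phases shows that each of the events

$$|F(x)|>C\sqrt s,\qquad |F(x)-F(x')|>C\sqrt s\,|x-x'|$$

has probability at most $2e^{-sD}$.

For $j\ge0$ and $R\ge1$, take a $2^{-j}$-net of $B_R$ with at most $(3R\,2^j)^D$ points. Set $s_j=C(j+\ln(2+R))$ with $C$ large. Apply the first estimate with $s_0$ on the coarsest net. Apply the second with $s_j$ to all pairs of points from nets $j$ and $j+1$. The total failure probability is at most $(2+R)^{-D}$. Summing increments along successive approximations of a point gives

$$\sup_{B_R}|F|\le C\sum_j2^{-j}\sqrt{s_j}\le C\sqrt{\ln(2+R)}.$$

A union bound over $R=1,2,4,\dots$ proves (3.4).

The sum in (3.6) has mean $\kappa(x-x')$, and its terms are independent and of size $O(1/n)$. It deviates by $\gamma$ with probability at most $2e^{-\gamma^2n/C}$. When $\|K\|\le C\sqrt n$, it is $C$-Lipschitz in $(x,x')$. A $\gamma$-net has only $e^{O(D)}$ points and $n\gg D$, so (3.6) follows. The argument for sines is identical.

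### A.3 The Norm of the Hessian

Let $M\equiv\sqrt{n/D}$ and $q(s)\equiv\min(s^2,M^2)$. For $(x,v)\in B_R\times B_1$, define

$$Z(x,v)\equiv\frac1{\sqrt D}\sum_ia_i\cos y_i(x)\,q(k_i\cdot v).$$

This is a truncation of $-v^T\nabla^2F(x)\,v$.

We first bound the truncation error. There are at most $(en/D)^D$ ways to select $D$ rows of $K$. By the first fact, w.h.p. all these blocks have squared norm at most $CD\ln(en/D)$, which is eventually less than $n=DM^2$. For every $v\in B_1$, fewer than $D$ indices therefore satisfy $|k_i\cdot v|>M$. The truncation error is then uniformly at most $C\sqrt{D/n}\,\ln(en/D)=o(1)$.

Next take two points $(x,v)$ and $(x',v')$ at distance $d$. The increment $\xi_i$ of $\cos y_i\,q(k_i\cdot v)$ is centred, and

$$|\xi_i|\le|k_i\cdot(x-x')|\,q(k_i\cdot v)+|k_i\cdot(v-v')|\,\big(|k_i\cdot v|+|k_i\cdot v'|\big).$$

Since $q(s)^m\le M^{m-2}|s|^{m+2}$, Hölder's inequality and the second fact give $\mathbb E|\xi_i|^m\le m!\,(Cd)^mM^{m-2}$. Bernstein's inequality applies to the variables $a_i\xi_i/\sqrt D$ with $v_0=Cd^2/D$ and $c_0=Cd/D$. It yields

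$$\mathbb P\big(|Z(x,v)-Z(x',v')|>Csd\big)\le2e^{-sD}\qquad(s\ge1).$$

Repeat the net argument of A.2 on $B_R\times B_1$, using $Z(x,0)=0$ at the coarsest level. This gives $\sup|Z|\le C\sum_j2^{-j}s_j\le C\ln(2+R)$. Points within distance $2^{-J}$ have increments at most $C\sum_{j\ge J}2^{-j}s_j\le C_R2^{-J/2}$.

These are the two bounds of (3.5) for $\nabla^2F$. With (3.4), they show that $F$ is bounded and Lipschitz on $B_R$. They therefore carry over to $W=-\nabla^2F-F\,\mathbb 1$.

## Appendix B: Proof of the Loop Equation

Here $K$ is fixed as in Sec. 3.1. Let $\mathcal E(\theta)$ be the left side of (3.9) minus the sum on the right. We first hold the $x_l$ and $A_l$ fixed. All estimates below are uniform in them.

**The mean.** Write $P=A_1W_2\cdots W_mA_m$, and for $l\ge2$ factor it as $P=P_lW_l\tilde P_l$. Integration by parts in $\theta_i$ gives

$$\mathbb E[\chi\,\tau(W_1P)]=-\frac1{\sqrt D}\sum_ia_i\,\mathbb E\big[\sin y_i(x_1)\,\partial_i\big(\chi\,\tau(Q_iP)\big)\big].$$

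By (3.3) and Cauchy–Schwarz, the terms containing $\partial_i\chi$ sum to $O(\sqrt{\zeta/D})$. Since $\partial_iW_l=-D^{-1/2}a_i\sin y_i(x_l)\,Q_i$, the remaining terms are

$$\sum_{l=2}^m\mathbb E\Big[\chi\sum_ia_i^2\sin y_i(x_1)\sin y_i(x_l)\,\frac{\mathrm{tr}(Q_iP_lQ_i\tilde P_l)}{D^2}\Big].$$

On $\Omega$ the matrices $P_l$ and $\tilde P_l$ are bounded. As $|k_i|^2\le b^2D$,

$$\frac{\mathrm{tr}(Q_iP_lQ_i\tilde P_l)}{D^2}=\frac{k_i^TP_lk_i}D\,\frac{k_i^T\tilde P_lk_i}D+O(1/D).$$

By (3.3), replacing the two factors by $\tau(P_l)$ and $\tau(\tilde P_l)$ changes the sum over $i$ by $O(\sqrt\zeta)$. Equation (3.6) for sines then shows that $\mathbb E[\chi\mathcal E]=o(1)$.

**The fluctuations.** For any matrix $A$ and any two sets of phases, (3.3) gives

$$\big|\tau\big((W^\theta-W^{\tilde\theta})A\big)\big|\le\frac1{\sqrt D}\sum_ia_i|\theta_i-\tilde\theta_i|\,|\tau(Q_iA)|\le\sqrt{\zeta/D}\;\|A\|\,|\theta-\tilde\theta|.$$

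Changing one factor at a time, we see that $\mathcal E$ is bounded and $C\sqrt{\zeta/D}$-Lipschitz on $\Omega$. Its extension to the torus has mean $o(1)$, because $\chi=1$ w.h.p. By (3.7), for fixed $\gamma$ and large $D$,

$$\mathbb P\big(\Omega\cap\{|\mathcal E|>\gamma\}\big)\le2\exp\Big(-\frac{\gamma^2D}{C\zeta}\Big).$$

**Uniformity.** The points $x_l$ and the diagonal matrices $A_l$ admit a $\gamma$-net, in Euclidean and operator norm respectively, with $e^{C_\gamma D}$ elements. Since $\zeta\to0$, a union bound gives $|\mathcal E|\le\gamma$ on the whole net w.h.p. By (3.5), and since $\kappa$ is Lipschitz, moving to the nearest element of the net changes $\mathcal E$ by at most $C\sqrt\gamma$. As $\gamma$ is arbitrary, (3.9) follows.
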